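\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Prel}{P_{\mathrm{rel}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

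\begin{document}

\title[Relaxation of single slip with the Nye-tensor energy]{On the relaxation of single-slip crystal plasticity with the Nye-tensor energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Single-crystal plasticity, cross-hardening, cross-slip, Nye tensor, relaxation, existence of minimisers}
\subjclass[2020]{49J45, 74C15, 74E15, 74G65}

\begin{abstract}
We identify the macroscopic slip condition of a crystal which deforms in single slip and pays for its dislocations through the total variation of the Nye tensor. This is the model of Conti \& Ortiz, for which three-dimensional relaxation and existence results have so far required a modified dislocation energy. For any finite set of slip systems, with or without hardening, the admissible distortions form an explicit non-convex cone of simple shears. In an f.c.c.\ crystal it consists of $\{111\}$-slip, $\langle110\rangle$-pencil glide and $\{100\}$-cube slip, and thus lies strictly between the single-plane cone and the lamination hull. On $BV$ slips we determine the relaxed energy up to a crystallographic constant in front of the dislocation term. Given $L^p$-hardening with $p>2$, we prove that the relaxed model has minimisers at finite and at infinitesimal strain. The main step is to show that, for square-integrable single slip, the Nye tensor controls the dislocation density of each Burgers vector separately.
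\end{abstract}

\maketitle

\section{Introduction and main results}

A screw dislocation can leave its slip plane for another plane containing the same Burgers vector. Repeated \emph{cross-slip} of this kind produces corrugated slip surfaces, whose mean orientation need not be that of any slip plane. Pencil glide in iron \cite{TE} and the apparent cube slip of nickel-base superalloys \cite{BO} are commonly explained in this way. On the other hand, strong \emph{cross-hardening} prevents different slip systems from operating at the same point. We ask which macroscopic plastic distortions are compatible with these two effects.

The variational setting for this question is due to Ortiz and Repetto \cite{OR}. In the version of Conti and Ortiz \cite{CO}, the plastic distortion $\beta$ must be in single slip almost everywhere, and dislocations cost an energy proportional to the total variation of the Nye tensor, $\Curl\beta$. Conti and Ortiz showed that, without this term, the model with linear dissipation relaxes to convex multi-slip plasticity. With it, they obtained scaling laws in anti-plane shear.

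Relaxation at a fixed, positive dislocation energy was taken up by Anguige and Dondl \cite{AD}. They arrived at a \emph{single-plane} condition, for which Anguige, Dondl and Kru\v{z}\'{\i}k \cite{ADK} proved weak closedness and the existence of minimisers. Both papers replace $|\Curl\beta|$ by a sum of separate curls, one for each slip plane, and a resolved line energy is also used in the recent work \cite{Or}. The replacement rules out cancellation between slip planes by assumption, and it charges every kink of a cross-slipping surface. With the Nye tensor itself there is no evident bound on any derivative of an individual slip. To our knowledge, the relaxed slip condition has not been identified in that case.

Here we identify it for every crystal. Let $\B$ be a finite set of pairwise non-parallel unit Burgers vectors. For $b\in\B$, let $\M_b=-\M_b$ be a finite, non-empty set of unit slip normals orthogonal to $b$, and let $V_b=\Span\M_b$. Thus $V_b=b^\perp$ if $b$ can cross-slip, and $V_b$ is a line otherwise. A \emph{slip} on a bounded Lipschitz domain $\Omega\subset\R^3$ is a map $v=(v_b)_{b\in\B}$ with values in $V=\prod_bV_b$, and its plastic distortion is
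\[
\beta(v)=\sum_{b\in\B}b\otimes v_b .
\]
We consider the following \emph{single-slip condition} and \emph{glide condition}, each imposed almost everywhere:
\begin{align*}
\textbf{(SSC)}&\quad\text{at most one $v_b$ is non-zero, and it lies in $\R\M_b$};\\
\textbf{(GC)}&\quad v_b\times v_c=0\quad\text{for all }b,c\in\B .
\end{align*}
The distortions allowed by (GC) form the cone
\[
\K=\{s\otimes n:\ |n|=1,\ s\in\Span\B_n\},\qquad \B_n=\{b\in\B:\ n\in V_b\}.
\]
For $1\le p<\infty$ and $\sigma,\tau>0$, the plastic energy is
\[
P(v)=\begin{cases}\displaystyle\tau\int_\Omega|\beta(v)|^p\dd x+\sigma|\Curl\beta(v)|(\Omega)&:\ v\in L^2\cap L^p\text{ and (SSC) holds},\\[2mm]+\infty&:\ \text{otherwise},\end{cases}
\]
and its relaxation on $L^p$ is
\[
\Prel(v)=\inf\Big\{\liminf_{k\to\infty}P(v^k):\ v^k\to v\text{ in distributions}\Big\}.
\]
Finally, let $\varphi_b$ be the norm on $V_b$ whose unit ball is the convex hull of $\M_b$, and put
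\[
\varphi(v)=\sum_{b}\varphi_b(v_b),\qquad \G(v)=\sum_{b}|\curl v_b|(\Omega).
\]

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on the slip systems, such that the following hold for all $1\le p<\infty$.
\begin{enumerate}
\item[(i)] If $\Prel(v)<\infty$, then $v$ satisfies {\rm(GC)}, and
\[
\Prel(v)\ge\tau\int_\Omega\varphi(v)^p\dd x+C^{-1}\sigma\,\G(v).
\]
If $p=1$ and a sequence with bounded $P$ converges to a measure, then the Lebesgue density of that measure satisfies {\rm(GC)}.
\item[(ii)] If $v\in BV\cap L^p$ satisfies {\rm(GC)}, then
\[
\Prel(v)\le\tau\int_\Omega\varphi(v)^p\dd x+C\sigma\,\G(v).
\]
\item[(iii)] A matrix field $\beta\in BV\cap L^p$ is the distributional limit of distortions $\beta(v^k)$ with $\sup_kP(v^k)<\infty$ if and only if $\beta\in\K$ almost everywhere.
\end{enumerate}
\end{theorem}

In particular, as soon as one Burgers vector can cross-slip, the single-plane condition is not closed under a bound on the Nye energy. The glide condition takes its place in the existence theory. To state this, write $F_\pl=\Id+\beta(v)$ and
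\[
E_\el(y,v)=\int_\Omega W(\nabla y\,F_\pl^{-1})\dd x .
\]
Besides $\Prel$, we consider the explicit energy $P_{\mathrm{gl}}(v)=\tau\int_\Omega\varphi(v)^p\dd x+\sigma\G(v)$, which is set to $+\infty$ if (GC) fails. Let $\Gamma\subset\partial\Omega$ have positive area.

\begin{theorem}\label{thm:nonlin}
Let $p,q\in(1,\infty)$ satisfy $\frac2p+\frac3q<1$, and let $\frac1r=\frac1p+\frac1q$. Suppose that $W(F)=h(F,\cof F,\det F)$, where $h$ is convex and lower semicontinuous with values in $[0,\infty]$, and that $W(F)\ge c_1|F|^q-c_2$ with $c_1>0$. Consider pairs $(y,v)\in W^{1,r}\times L^p$ with $y$ prescribed on $\Gamma$.
\begin{enumerate}
\item[(i)] Each of $E_\el+\Prel$ and $E_\el+P_{\mathrm{gl}}$ has a minimiser, provided that it is not identically $+\infty$. The minimisers satisfy {\rm(GC)}.
\item[(ii)] Every sequence $(y^k,v^k)$ with bounded $E_\el+P$ has a weak cluster point $(y,v)$ such that $(E_\el+\Prel)(y,v)\le\liminf_k(E_\el+P)(y^k,v^k)$.
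\item[(iii)] Suppose also that $W(F)\le c_3(1+|F|^q)$. If $v\in BV\cap L^\infty$ satisfies {\rm(GC)} and $E_\el(y,v)<\infty$, then there are $(y^k,v^k)\weak(y,v)$, with $y^k=y$ on $\partial\Omega$, such that
\[
\limsup_{k\to\infty}\,(E_\el+P)(y^k,v^k)\le E_\el(y,v)+\tau\int_\Omega\varphi(v)^p\dd x+C\sigma\G(v).
\]
\end{enumerate}
\end{theorem}

In linearised elasticity, the elastic energy is unaffected by relaxation.

\begin{theorem}\label{thm:lin}
Let $p>2$ and $E_{\mathrm{lin}}(u,v)=\int_\Omega|(\nabla u-\beta(v))_{\mathrm{sym}}|^2\dd x$, where $u\in H^1$ agrees on $\Gamma$ with a given $H^1$-map. The relaxation of $E_{\mathrm{lin}}+P$ under weak convergence in $H^1\times L^p$ is $E_{\mathrm{lin}}+\Prel$. This functional has a minimiser, and its minimum equals $\inf(E_{\mathrm{lin}}+P)$.
\end{theorem}

\begin{remark}
For $p<2$, the definition of $P$ asks that each competitor be square-integrable, but no uniform $L^2$-bound is assumed. Theorem~\ref{thm:main} therefore covers rate-independent dissipation, $p=1$. We make no claim about competitors outside $L^2$; see Example~\ref{ex:L2}.
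\end{remark}

\begin{remark}
The cone $\K$ and the hardening term in Theorem~\ref{thm:main} are exact, while the dislocation term is determined only up to the factor $C$. Part (i) needs no regularity, and part (ii) needs none of the slip patches. We do not know whether the assumption $v\in BV$ in (ii) can always be dropped. It can if $p\ge2$ and there is no cross-slip; see Remark~\ref{rem:nocross}.
\end{remark}

Section~\ref{sec:model} describes $\K$ for the common lattices. In Section~\ref{sec:chain} we show that $|\Curl\beta(v)|$ controls $\G(v)$ under (SSC), although the Burgers vectors are in general linearly dependent. Theorem~\ref{thm:main} is proved in Section~\ref{sec:relax}. Section~\ref{sec:exist} contains the proofs of Theorems~\ref{thm:nonlin} and~\ref{thm:lin}, followed by two counter-examples.

\section{A model for crystal plasticity with cross-slip}\label{sec:model}

\subsection{Plastic deformation}
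Under (GC), and hence under (SSC), we have $\beta=s\otimes n$ with $s\cdot n=0$. Consequently
\begin{equation}\label{eq:kin}
\det F_\pl=1,\qquad F_\pl^{-1}=\Id-\beta,\qquad\cof F_\pl=\Id-\beta^{T}.
\end{equation}
Every $m\in\M_b$ has $\varphi_b(m)=1$, so $\varphi(v)=|\beta(v)|$ under (SSC). We call $\xi\in V$ \emph{pure} if at most one component $\xi_b$ is non-zero. The pure vectors form a union of subspaces of $V$, which we call the \emph{axes}.

\subsection{Geometrically necessary dislocations}
The operator $\Curl$ acts row by row, so that
\[
\Curl F_\pl=\Curl\beta(v)=\sum_bb\otimes\curl v_b,\qquad|\Curl\beta(v)|(\Omega)\le\G(v).
\]
We use this density at finite strain too. As noted in \cite{ADK}, the tensor of Cermelli and Gurtin \cite{CG} reduces to it within a single-slip patch.

Total variations are allowed to be infinite. We will use two standard slicing identities, for $u\in L^1(\Omega;\R^3)$, $g\in L^1(\Omega)$ and a fixed unit vector $n$:
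\begin{align}
|(\curl u)_3|(\Omega)&=\int|\partial_1u_2(\cdot,z)-\partial_2u_1(\cdot,z)|(\Omega\cap\{x_3=z\})\dd z,\label{eq:slice1}\\
|\curl(gn)|(\Omega)&=\int|D_{n^\perp}g|(\Omega\cap\{n\cdot x=z\})\dd z.\label{eq:slice2}
\end{align}
The integrands are total variations of the restrictions to the planes. In both cases, `$\le$' follows from Fubini's theorem, and `$\ge$' from mollification and Fatou's lemma.

\subsection{The glide cone}
Let $\Nn$ be the set of unit vectors $n$, taken up to sign, for which $\B_n$ has at least two elements. It is finite, since each such $n$ is orthogonal to two Burgers vectors. We have
\begin{equation}\label{eq:K}
\K=\bigcup_{b\in\B}(b\otimes V_b)\ \cup\ \bigcup_{n\in\Nn}(n^\perp\otimes n).
\end{equation}
When $V_b=b^\perp$, the subspace $b\otimes V_b$ describes pencil glide along $b$. The second union describes arbitrary slip in finitely many planes. For example:
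\begin{center}
\medskip
\begin{tabular}{lll}
slip systems & pencil glide along & planes in $\Nn$\\\hline
f.c.c., $\langle110\rangle\{111\}$ & $\langle110\rangle$ & $\{111\}$ and $\{100\}$\\
b.c.c., $\langle111\rangle\{110\}$ & $\langle111\rangle$ & $\{110\}$\\
h.c.p., basal and prismatic $\langle a\rangle$-slip & $\langle a\rangle$ & basal
\end{tabular}
\medskip
\end{center}
In the f.c.c.\ case, $\varphi_b(e_3)=\sqrt3$ for $b\parallel e_1+e_2$. Cube slip along $b$ thus dissipates $\sqrt3$ times as much as the same amount of octahedral slip.

\begin{remark}
The cone $\K$ can be much smaller than the lamination hull $\mathcal L$ of the single slips. Call a direction $s$ full if $s\otimes s^\perp\subset\mathcal L$, and a plane $n^\perp$ full if $n^\perp\otimes n\subset\mathcal L$. By rank-one convexity, two full directions span a full plane, and two full planes meet in a full direction. For f.c.c.\ the six directions $\langle110\rangle$ are full and contain a projective frame. By the classical M\"obius-net construction, every rational direction is then full, so $\mathcal L$ contains a dense set of simple shears. Theorem~\ref{thm:main} shows that any $\sigma>0$ stops this process at the cube planes.
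\end{remark}

\subsection{Decomposition of a distortion into slips}

\begin{lemma}\label{lem:select}
There is a Lipschitz map $S:\R^{3\times3}\to V$, with $S(0)=0$, such that $S(A)$ satisfies {\rm(GC)} and $\beta(S(A))=A$ for every $A\in\K$.
\end{lemma}

\begin{proof}
For $A=b\otimes\xi$ with $\xi\in V_b$, take the pure vector with $b$-component $\xi$. For $A=s\otimes n$ with $n\in\Nn$, write $s$ as a non-negative combination of its two angular neighbours in $\pm\B_n$, and use the corresponding multiples of $n$. These maps are Lipschitz on the subspaces in \eqref{eq:K} and agree on their intersections. Since there are finitely many subspaces, they define a Lipschitz map on $\K$, which we extend to $\R^{3\times3}$.
\end{proof}

\section{Separation of the Burgers vectors}\label{sec:chain}

\begin{theorem}\label{thm:sep}
If $v\in L^2(\Omega;V)$ is pure almost everywhere, then $\G(v)\le C|\Curl\beta(v)|(\Omega)$, where $C$ depends only on $\B$.
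\end{theorem}

For piecewise smooth slips this is elementary, since only two Burgers vectors meet along an interface. For general slips, it is not even clear that $\curl v_b$ is a measure. We deduce the theorem from a chain rule. Call $f:\R^N\to\R$ \emph{homogeneous} if $f(\lambda\xi)=\lambda f(\xi)$ for all $\lambda\in\R$. Applied column by column, such a function acts on matrices of rank at most one by $f(\xi\otimes n)=f(\xi)n$. We allow $f$ to depend on a parameter, which will be needed for the upper bound.

\begin{proposition}\label{prop:chain}
Let $(t,\xi)\mapsto f_t(\xi)$ be Borel on $(0,1)\times\R^N$, homogeneous in $\xi$ and bounded for $|\xi|=1$. Suppose that
\begin{equation}\label{eq:lip}
\int_0^1|f_t(\xi)-f_t(\xi')|\dd t\le\Lambda|\xi-\xi'|\qquad\text{for all }\xi,\xi'\in\R^N.
\end{equation}
If $U:\Omega\to\R^{N\times3}$ belongs to $L^2$ or to $BV$, and has rank at most one almost everywhere, then
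\[
\int_0^1|\curl f_t(U)|(\Omega)\dd t\le C_N\Lambda\,|\Curl U|(\Omega).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The points $\pm b$ of the unit sphere are distinct. Hence there are homogeneous Lipschitz functions $f^b$ on $\R^3$ with $f^b(b)=1$ and $f^b(c)=0$ for $c\in\B\setminus\{b\}$. For pure $v$ we have $v_b=f^b(\beta(v))$, and Proposition~\ref{prop:chain} applies.
\end{proof}

After slicing, Proposition~\ref{prop:chain} becomes a planar instance of the chain-rule problem for the divergence \cite{ADM}. Positive results for divergence-free or nearly incompressible planar fields can be found in \cite{BG,GK,DG}. The chain rule for the divergence fails in three dimensions \cite{CGSW}, so it matters that the curl can be computed on planes. Our proof rests on theorems of Alberti and of Smirnov.

\subsection{The dislocation-free case}
We use Alberti's rank-one theorem \cite{Al} in the following form, which is the planar case of \cite[Corollary~1.12]{DR}. \emph{If two finite $\R^2$-valued measures on $\R^2$ have finite measures as their divergences, then their densities with respect to any Lebesgue-singular measure $\mu$ are parallel $\mu$-almost everywhere.}

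\begin{lemma}\label{lem:free}
Let $D\subset\R^2$ be a disc, and let $\Phi\in W^{1,2}(D;\R^N)$ satisfy $\operatorname{rank}\nabla\Phi\le1$ almost everywhere. If $f$ is homogeneous, Borel and bounded on the unit sphere, then $f(\nabla\Phi)$ is curl-free.
\end{lemma}

\begin{proof}
For $\omega\in C_c^\infty(\R^N;\R^N)$, smooth approximation of $\Phi$ in $W^{1,2}$ gives
\begin{equation}\label{eq:closed}
\curl\sum_i\omega_i(\Phi)\nabla\Phi_i=\sum_{i,j}\partial_j\omega_i(\Phi)\det(\nabla\Phi_j,\nabla\Phi_i)=0 .
\end{equation}
Let $\mu$ be the image under $\Phi$ of Lebesgue measure on $D$. Any bounded Borel $\omega$ is a bounded $\mu$-a.e.\ limit of smooth ones, so the left-hand side of \eqref{eq:closed} vanishes for such $\omega$ too. It therefore suffices to find a Borel map $e:\R^N\to S^{N-1}$ such that the columns of $\nabla\Phi(x)$ are multiples of $e(\Phi(x))$ for a.e.\ $x$. Indeed, the choice $\omega=f(e)e$ then gives $\sum_i\omega_i(\Phi)\nabla\Phi_i=f(\nabla\Phi)$.

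The case $N=1$ is trivial. Let $N=2$. Up to a null set, $D$ is a countable union of sets on which $\Phi$ is Lipschitz. Their images are null by the area formula, so $\mu$ is singular. For $\psi\in C_c^\infty(D;\R^2)$, the image under $\Phi$ of the vector measure $(\nabla\Phi)\psi\dd x$ has the form $T_\psi\,\mu$. Its divergence is a finite measure, because
\[
\int\nabla g\cdot T_\psi\dd\mu=-\int_Dg(\Phi)\dv\psi\dd x\qquad\text{for }g\in C_c^\infty(\R^2).
\]
Let $\psi$ range over a countable family which is dense in $L^2$. By the rank-one theorem, all the $T_\psi$ are orthogonal $\mu$-a.e.\ to a single Borel unit vector field $\nu$. Hence $\int_D\nu(\Phi)\cdot(\nabla\Phi)\psi\dd x=0$ for all these $\psi$. It follows that $\nu(\Phi)^T\nabla\Phi=0$, and we take $e=\nu^\perp$.

For $N>2$, apply this to each pair $(\Phi_i,\Phi_j)$, obtaining fields $\nu^{ij}$. The columns of $\nabla\Phi(x)$ lie in $L(\Phi(x))$, where
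\[
L(y)=\{\xi\in\R^N:\ \nu^{ij}(y_i,y_j)\cdot(\xi_i,\xi_j)=0\text{ for all }i<j\}.
\]
This subspace does not project onto any coordinate plane, so its dimension is at most one. A Borel choice of $e(y)$ with $L(y)\subset\R e(y)$ completes the proof.
\end{proof}

\subsection{Removing the ends of slip lines}\label{sec:smirnov}
Let $X\in L^1(\R^2;\R^2)$ have compact support, and let $\dv X$ be a finite measure. Smirnov's theorem \cite[Theorem~C]{Sm} provides a divergence-free vector measure $X_0$, and a finite measure $\pi$ on simple curves $\gamma:[0,\ell_\gamma]\to\R^2$ parametrised by arclength, such that
\begin{equation}\label{eq:smirnov}
X=X_0+\int[\gamma]\dd\pi,\qquad|X|=|X_0|+\int\Ha^1|_\gamma\dd\pi,\qquad|\dv X|=\int(\delta_{\gamma(0)}+\delta_{\gamma(\ell_\gamma)})\dd\pi .
\end{equation}
Here $[\gamma]=\dot\gamma\,\Ha^1|_\gamma$. The second identity excludes cancellation. Therefore \emph{deleting sub-arcs of the curves multiplies $X$ by a function with values in $[0,1]$.} In particular, such deletions preserve square-integrability, and parallel fields remain parallel.

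We need two kinds of sub-arc. For $\rho>0$, follow $\gamma$ from each endpoint until its distance from that endpoint first equals $\rho$, and let $\gamma^\rho$ be the union of the two arcs. For an open disc $D$, follow $\gamma$ from each endpoint lying in $D$ until it first leaves $D$, and let $\gamma^D$ be the union of these arcs. In both cases, an arc which never stops is the whole curve. Put
\[
X^D=X-\int[\gamma^D]\dd\pi .
\]
What remains of each curve has no endpoint in $D$. Thus, if $D$ has radius $r$,
\begin{equation}\label{eq:XD}
\dv X^D=0\ \text{ in }D,\qquad\gamma^D\subset\gamma^{2r}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:chain}}
Almost every restriction of $U$ to a plane parallel to a coordinate plane is in $L^2_{\mathrm{loc}}$. For $U\in BV$, this follows from the planar Sobolev embedding. We use \eqref{eq:slice1} and its permutations, and rotate the rows through a right angle. It then suffices to prove the following. If the rows $X^1,\dots,X^N$ of $U$ are parallel $L^2_{\mathrm{loc}}$-fields with measure divergences on an open set $O\subset\R^2$, then
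\begin{equation}\label{eq:planar}
\int_0^1\!\!\int_Of_t(U)\cdot\nabla\zeta_t\dd x\dd t\le C\Lambda\sum_i|\dv X^i|(O)
\end{equation}
for every measurable family $t\mapsto\zeta_t\in C_c^\infty(O)$ which takes finitely many values and satisfies $|\zeta_t|\le1$.

Let $S\subset O$ be a compact neighbourhood of the supports of the $\zeta_t$. Multiply $U$ by a cut-off function equal to one near $S$, and decompose each row as in \eqref{eq:smirnov}.

\smallskip
\emph{Trimming the curves.} A curve may spiral into its endpoints, so we first replace it by its restriction to $[\theta\ell_\gamma,(1-\theta)\ell_\gamma]$. By Fubini's theorem, for a.e.\ $\theta\in(0,\frac12)$, almost every trimmed curve has a unit derivative at both ends. For such a curve,
\begin{equation}\label{eq:short}
\Ha^1(\gamma^\rho)\le4\rho
\end{equation}
for all small $\rho$. Discard the curves for which \eqref{eq:short} fails for some $\rho<\rho_0$. Call the resulting matrix field $\tilde U$, and let $\eta$ be the endpoint measure of the remaining curves, summed over the rows. Letting $\rho_0\to0$ and then $\theta\to0$, we obtain from \eqref{eq:smirnov} that
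\begin{equation}\label{eq:trim}
\tilde U\to U\ \text{ in }L^1,\qquad\limsup\eta(S)\le\sum_i|\dv X^i|(S).
\end{equation}

\smallskip
\emph{Local comparison.} Fix $\theta$ and $\rho_0$, and let $r<\rho_0/2$ be small. Cover the supports of the $\zeta_t$ by discs $D_j\subset S$ of radius $r$ and bounded overlap, with a subordinate partition of unity $\chi_j$ satisfying $|\nabla\chi_j|\le C/r$. Using the trimmed curves, form $\tilde U^{D_j}$ row by row. Its rows are parallel, square-integrable and divergence-free in $D_j$, so they are rotated gradients there. Lemma~\ref{lem:free} gives $\dv f_t(\tilde U^{D_j})=0$ in $D_j$. By \eqref{eq:XD} and \eqref{eq:short}, we also have $\|\tilde U-\tilde U^{D_j}\|_{L^1}\le8r\,\eta(D_j)$. Hence \eqref{eq:lip} yields
\begin{align*}
\int_0^1\!\!\int f_t(\tilde U)\cdot\nabla\zeta_t\dd x\dd t
&=\sum_j\int_0^1\!\!\int\big(f_t(\tilde U)-f_t(\tilde U^{D_j})\big)\cdot\nabla(\chi_j\zeta_t)\dd x\dd t\\
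&\le C\Lambda\Big(\frac1r+\sup_t\|\nabla\zeta_t\|_\infty\Big)r\,\eta(S).
\end{align*}
Letting $r\to0$ bounds the left-hand side by $C\Lambda\eta(S)$. Now \eqref{eq:planar} follows from \eqref{eq:trim} and \eqref{eq:lip}.\qed

\section{Relaxation of the single-slip condition}\label{sec:relax}

\subsection{Lower bound}
We must show that (GC) passes to the limit when $\G$ is bounded. Given an $L^p$-bound with $p>2$, this follows from the div-curl lemma. The next result needs only an $L^1$-bound.

\begin{proposition}\label{prop:closed}
Let $u^k,w^k\in L^2(\Omega;\R^3)$ satisfy $u^k\times w^k=0$ almost everywhere. Suppose that both sequences are bounded in $L^1$, with curls bounded in total variation. If they converge weakly-$*$ to measures with Lebesgue densities $u$ and $w$, then $u\times w=0$ almost everywhere.
\end{proposition}

\begin{proof}
We pass to subsequences without comment.

\smallskip
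\emph{Reduction to the plane.} Almost every point is a Lebesgue point of $u$ and $w$ at which the singular parts of the limits have density zero, and at which the weak-$*$ limit of $|u^k|+|w^k|+|\curl u^k|+|\curl w^k|$ has finite density. We blow up at such a point and take a diagonal sequence. Thus we may assume that $\Omega=Q\times(0,1)$, with $Q$ a square, and that the limits are constants $u$ and $w$. By symmetry, it suffices to prove $u_1w_2-u_2w_1=0$.

For $\psi\in C_c^\infty(Q)$ and $i=1,2$, the functions $z\mapsto\int_Qu_i^k(\cdot,z)\psi$ are bounded in $BV(0,1)$. Indeed, their distributional derivatives are
\[
\int_Q\psi\,(\partial_3u_i^k-\partial_iu_3^k)-\int_Qu_3^k\,\partial_i\psi .
\]
They therefore converge to $u_i\int_Q\psi$ in $L^1(0,1)$, and we may assume a.e.\ convergence for a countable dense family of $\psi$. The same applies to $w^k$. By \eqref{eq:slice1} and Fatou's lemma, we can now choose one slice and a subsequence along which the $L^1$-norms and planar curls stay bounded. After a rotation, we have parallel fields $X_k^1,X_k^2\in L^2(Q;\R^2)$ which are bounded in $L^1$, have divergences bounded in total variation, and converge weakly-$*$ to constants $X^1,X^2$. We must show that these constants are parallel.

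\smallskip
\emph{Removing the divergence.} Multiply by a fixed cut-off function equal to one on a smaller open square $Q'$, and apply \eqref{eq:smirnov}. The measures $\pi_k^i$, and the integrals of $\ell_\gamma$ against them, are uniformly bounded. For rational $\rho>0$, let $\mu^\rho$ be the weak-$*$ limit of
\[
\mu_k^\rho=\sum_{i=1}^2\int\Ha^1|_{\gamma^\rho}\dd\pi_k^i .
\]
As $\rho\downarrow0$, the $\mu^\rho$ decrease to a measure $\mu^0$, and the Lebesgue densities of $\mu^\rho-\mu^0$ decrease to zero almost everywhere. We can thus choose $x_0\in Q'$ such that, for the discs $D_r$ about $x_0$ with small rational radius,
\begin{equation}\label{eq:x0}
(\mu^{2r}-\mu^0)(D_r)=o(r^2),\qquad\limsup_{k\to\infty}\int_{D_r}|X_k^i|\dd x=O(r^2).
\end{equation}

Fix $D=D_r$, $\psi\in C_c^\infty(D;\R^2)$ and a rational $\rho<2r$. The set $\gamma^D\cap\gamma^\rho$ can be split into at most four arcs of diameter at most $2\rho$. Comparing $\psi$ with a constant on each, we see that the line integral of $\psi$ over this set is at most $C\rho(1+\ell_\gamma)\|\psi\|_{C^1}$ in modulus. The rest of $\gamma^D$ lies in $\gamma^{2r}\setminus\gamma^\rho$. Consequently
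\[
\Big|\int\big(X_k^i-(X_k^i)^D\big)\cdot\psi\dd x\Big|\le C\rho\|\psi\|_{C^1}+\int|\psi|\dd(\mu_k^{2r}-\mu_k^\rho).
\]
Let $k\to\infty$ and then $\rho\to0$. By \eqref{eq:x0}, the weak-$*$ limit of $(X_k^i)^D$ in $D$ differs from $X^i$ by $o(r^2)$ in total variation.

Now rescale $D_r$ to the unit disc, and take a diagonal sequence as $r\to0$. We obtain parallel, divergence-free $L^2$-fields which are bounded in $L^1$ and converge weakly-$*$ to $X^1$ and $X^2$. Lemma~\ref{lem:jac} below, applied to their stream functions with mean zero, shows that $X^1$ and $X^2$ are parallel.
\end{proof}

The remaining lemma is a special case of known lower-semicontinuity results \cite{CD,FH}. We include a version of the truncation argument used in that literature.

\begin{lemma}\label{lem:jac}
Let $\Phi_k\in W^{1,2}(D;\R^2)$ be bounded in $W^{1,1}$, with $\det\nabla\Phi_k=0$ almost everywhere. If $\Phi_k\to Ax$ in $L^1$ for a matrix $A$, then $\det A=0$.
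\end{lemma}

\begin{proof}
Let $\Theta\in C_c^\infty(\{|y|<2\};\R^2)$ be the identity on $\{|y|\le1\}$, and fix an integer $J$. For each $k$, there is $\rho\in\{2^{-J-1},\dots,2^{-2J}\}$ such that the integral of $1+|\nabla\Phi_k|$ over $\{\rho<|\Phi_k-Ax|<2\rho\}$ is at most $C/J$. Put $g_k=\rho\,\Theta((\Phi_k-Ax)/\rho)$.

The function $\det(A+\nabla g_k)$ vanishes where $|\Phi_k-Ax|\le\rho$. It equals $\det A$ where $|\Phi_k-Ax|\ge2\rho$, a set whose measure tends to zero. In between, it is bounded by $C(1+|\nabla\Phi_k|)$, since the quadratic term is a multiple of $\det\nabla\Phi_k$. Hence
\[
\limsup_{k\to\infty}\int_D|\det(A+\nabla g_k)|\dd x\le C/J .
\]
For fixed $\psi\in C_c^\infty(D)$, the divergence structure of the determinant gives
\[
\Big|\int_D\psi\,\big(\det(A+\nabla g_k)-\det A\big)\dd x\Big|\le C\|g_k\|_\infty(1+\|\nabla g_k\|_{L^1})\le C2^{-J}.
\]
Let $k\to\infty$ and then $J\to\infty$.
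\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $v^k\to v$ with $P(v^k)$ bounded. The sequence is bounded in $L^p$, and $\G(v^k)\le C|\Curl\beta(v^k)|(\Omega)$ by Theorem~\ref{thm:sep}. Proposition~\ref{prop:closed}, applied to each pair $v_b^k,v_c^k$, proves both assertions about (GC). The inequality follows from $|\beta(v^k)|=\varphi(v^k)$, the convexity of $\varphi$ and the lower semicontinuity of $\G$.
\end{proof}

\subsection{Upper bound}
We first laminate a slip satisfying (GC) to make it pure. We then smooth it, and finally corrugate its slip surfaces. The first step refines the lamination of \cite{AD}: it leaves pure values unchanged, so it can be carried out for all planes at once without reference to the slip patches.

\begin{lemma}[Lamination]\label{lem:lam}
Let $v\in BV(\Omega;V)$ satisfy {\rm(GC)}. There are pure $v^k\in BV(\Omega;V)$, converging to $v$ in distributions, with $\varphi(v^k)=\varphi(v)$ almost everywhere and $\G(v^k)\le C\G(v)$.
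\end{lemma}

\begin{proof}
Fix an ordering of $\B$. For $n\in\Nn$ and $\xi\in\R^{\B_n}\setminus\{0\}$, put $\|\xi\|=\sum_b\varphi_b(n)|\xi_b|$. Divide $[0,1)$ into consecutive intervals $I_b(\xi)$ of lengths $\varphi_b(n)|\xi_b|/\|\xi\|$. With $e_b$ the standard basis of $\R^{\B_n}$, define
\[
f^n_t(\xi)=\frac{\|\xi\|}{\varphi_b(n)}\operatorname{sgn}(\xi_b)\,e_b-\xi\qquad\text{for }t\in I_b(\xi).
\]
Set $f^n_t(0)=0$, and extend periodically in $t$. Then $f^n_t$ is homogeneous, has mean zero in $t$, and vanishes if $\xi$ has at most one non-zero entry. Its variation in $t$ over a period is at most $C|\xi|$.

It also satisfies \eqref{eq:lip}. Indeed, if $\|\xi\|=\|\xi'\|=1$, then corresponding endpoints of the intervals differ by at most $\|\xi-\xi'\|$, and an interval whose sign changes has length at most $\|\xi-\xi'\|$. The general case follows by homogeneity.

Let $\xi^n(x)=(v_b(x)\cdot n)_{b\in\B_n}$. Let $H^n_t$ be the slip with components $f^n_t(\xi^n)_b\,n$ for $b\in\B_n$, and zero otherwise. These components also arise by applying $f^n_t$ to the matrix with rows $v_b$, $b\in\B_n$, which has rank at most one. To see this, note that if two of these rows are non-zero, then (GC) forces all of them to be parallel to $n$, while otherwise both expressions vanish. Proposition~\ref{prop:chain} therefore gives
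\begin{equation}\label{eq:H}
\int_0^1\G(H^n_t)\dd t\le C\G(v).
\end{equation}

For $\ep>0$ and $a\in(0,1)$, define
\[
v^{\ep,a}(x)=v(x)+\sum_{n\in\Nn}H^n_{a+n\cdot x/\ep}(x).
\]
Where $v$ is pure, the sum vanishes. Elsewhere only the common normal $n$ of the $v_b$ contributes, since $\B_n\cap\B_{n'}$ has at most one element for $n'\ne\pm n$. Hence $v^{\ep,a}$ is pure, and $\varphi(v^{\ep,a})=\varphi(v)$.

The phase $a+n\cdot x/\ep$ is constant on the planes in \eqref{eq:slice2}. By Fubini's theorem, the mean over $a$ of $\G$ of the $n$-th summand therefore equals the left-hand side of \eqref{eq:H}. It follows that $\int_0^1\G(v^{\ep,a})\dd a\le C\G(v)$.

For $\Omega'\Subset\Omega$ and small $h\in\R^3$, the two continuity properties of $f^n_t$ give
\[
\int_0^1\!\!\int_{\Omega'}|v^{\ep,a}(x+h)-v^{\ep,a}(x)|\dd x\dd a\le C|h|\big(|Dv|(\Omega)+\ep^{-1}\|v\|_{L^1}\big).
\]
By Fatou's lemma, $v^{\ep,a}\in BV$ for a.e.\ $a$.

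Finally, $\int_0^1|\int_\Omega(v^{\ep,a}-v)\psi\dd x|\dd a\to0$ as $\ep\to0$, for every test function $\psi$. For each summand this is the Riemann--Lebesgue lemma if $\xi^n$ is replaced by a step function, and \eqref{eq:lip} controls the error of that replacement. Chebyshev's inequality now lets us choose $a=a(\ep)$ with all the required properties.
\end{proof}

\begin{remark}\label{rem:nocross}
Apart from the $BV$-regularity of $v^k$, this proof also works for $v\in L^2$ with $\G(v)<\infty$. If every $V_b$ is a line, then pure slips satisfy (SSC). For such crystals and $p\ge2$, Theorem~\ref{thm:main}(ii) thus holds for all $v\in L^p$ satisfying (GC). In this case (GC) is the single-plane condition and $\G$ corresponds to the laminated curl of \cite{AD,ADK}, so their model is recovered from the Nye energy, up to constants.
\end{remark}

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $v\in BV\cap L^p(\Omega;V)$ be pure. There are pure, compactly supported Lipschitz maps $w^\delta:\R^3\to V$, smooth where they are non-zero, such that $w^\delta\to v$ in $L^p(\Omega)$ and $\limsup_{\delta\to0}\G(w^\delta)\le2\G(v)$. They are uniformly bounded if $v$ is bounded.
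\end{lemma}

\begin{proof}
By local reflection, extend $v$ to a compactly supported map in $BV\cap L^p(\R^3;V)$ with $|Dv|(\partial\Omega)=0$ \cite[Proposition~3.21]{AFP}. This preserves boundedness. Let $v^\delta=v*\varrho_\delta$, where $\varrho$ is a standard radial mollifier, positive on the open unit ball. Take a smooth non-decreasing $\chi$ which equals $0$ on $[0,\frac23]$ and $1$ on $[\frac34,1]$, and put
\[
\vartheta_b(\xi)=\chi(|\xi_b|^2/|\xi|^2),\qquad w_b^\delta=\vartheta_b(v^\delta)\,v_b^\delta ,
\]
with $w^\delta=0$ where $v^\delta=0$. Thus $w^\delta$ is the image of $v^\delta$ under a Lipschitz retraction onto the pure vectors. Only the bound on $\G$ needs proof.

Almost everywhere,
\[
|\curl w_b^\delta|\le|\curl v_b^\delta|+|R_b(v^\delta)\nabla v^\delta|,\qquad R_b(\xi)Z:=\big(Z^T\nabla\vartheta_b(\xi)\big)\times\xi_b ,
\]
where $R_b(0)=0$. The linear maps $R_b(\xi)$ are uniformly bounded, continuous for $\xi\ne0$, and zero near every non-zero pure $\xi$. The integral of $|\curl v_b^\delta|$ over $\Omega$ has upper limit at most $|\curl v_b|(\Omega)$. For the other term, write $Dv=Z|Dv|$. Then
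\[
\int_\Omega|R_b(v^\delta)\nabla v^\delta|\dd x\le\int\kappa_\delta\dd|Dv|,\qquad\kappa_\delta(y)=\int_\Omega\varrho_\delta(x-y)\,|R_b(v^\delta(x))Z(y)|\dd x .
\]
The $\kappa_\delta$ are uniformly bounded, and tend to zero outside $\overline\Omega$. Moreover, $|Dv|$-a.e.\ $y\in\Omega$ is either a jump point or a point where $v$ has a non-zero approximate limit \cite[Propositions~3.73 and~3.92]{AFP}. In the latter case, $v^\delta$ is uniformly close to that pure limit on $B_\delta(y)$, so $\kappa_\delta(y)=0$ for small $\delta$.

Consider a jump point with normal $\nu$ and traces $v^\pm$, which are pure. There $Z=(v^+-v^-)\otimes\nu/|v^+-v^-|$. Also, $v^\delta(y+\delta x)\to\xi(g)=gv^++(1-g)v^-$, where $g=\int_{\{x'\cdot\nu<x\cdot\nu\}}\varrho(x')\dd x'$. This $g$ is uniformly distributed in $(0,1)$ under $\varrho\dd x$, and $\xi(g)$ vanishes for at most one $g$. Hence
\[
\kappa_\delta(y)\to\frac1{|v^+-v^-|}\int_0^1\Big|\frac{\mathrm d}{\mathrm dg}\vartheta_b(\xi(g))\Big|\,|\nu\times\xi_b(g)|\dd g .
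\]
If $v^\pm$ lie on a common axis, the integral is zero. Otherwise one of $v_b^\pm$ vanishes and $\vartheta_b(\xi(g))$ is monotone, so the integral is at most $|\nu\times(v_b^+-v_b^-)|$. By dominated convergence,
\[
\limsup_{\delta\to0}\int\kappa_\delta\dd|Dv|\le\int_{J_v\cap\Omega}|\nu\times(v_b^+-v_b^-)|\dd\Ha^2\le|\curl v_b|(\Omega).\qedhere
\]
\end{proof}

For a constant slip, the last step is the familiar laminate of two collinear systems \cite{OR,CO}. For a variable slip, we have to correct that laminate so that it pays only for the curl, and not for the full gradient.

\begin{lemma}[Corrugation]\label{lem:corr}
Let $u:\R^3\to V_b$ be Lipschitz, compactly supported, and smooth where it is non-zero. There are $u^k:\R^3\to\R\M_b$, vanishing wherever $u$ does, such that $u^k\to u$ in distributions, $|u^k|\to\varphi_b(u)$ uniformly, and
\[
\limsup_{k\to\infty}|\curl u^k|(\Omega)\le C\int_\Omega|\curl u|\dd x .
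\]
\end{lemma}

\begin{proof}
We may assume $\dim V_b=2$. The rays through $\M_b$ divide $V_b$ into sectors of opening less than $\pi$.

\smallskip
\emph{Separating the sectors.} For small $\eta>0$, define $\Pi_\eta:V_b\to V_b$ in polar coordinates by $(r,\alpha)\mapsto(r\chi(r/\eta),g_\eta(\alpha))$. Here $\chi$ is a smooth non-decreasing function which equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. The map $g_\eta$ is smooth and monotone, with $g_\eta'\le C$. It collapses the $\eta$-neighbourhood of each slip angle onto that angle, and is the identity outside the $2\eta$-neighbourhoods.

The field $\hat u=\Pi_\eta(u)$ is smooth, and converges uniformly to $u$ as $\eta\to0$. It also converges in $W^{1,1}$. Indeed, the $\Pi_\eta$ are uniformly Lipschitz, every point lies in $\{\hat u=u\}$ for small $\eta$, and the gradients agree almost everywhere on that set. By a diagonal argument, it suffices to approximate $\hat u$, changing it only within $\{u\ne0\}$.

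Consider the sector between consecutive normals $m,m'\in\M_b$, and the open set $O$ on which $u$ lies in its interior. The sets $O$ belonging to different sectors are disjoint. On $O$ we have
\[
\hat u=a\,(\lambda m+(1-\lambda)m'),\qquad a=\varphi_b(\hat u),\qquad0\le\lambda\le1 .
\]
Both $a$ and $\lambda$ are smooth, $\lambda$ being determined by $g_\eta$ and the angle of $u$. The product $a\lambda(1-\lambda)$ vanishes outside a compact set $K\subset O$. Choose a smooth open set $O'$ with $K\subset O'\Subset O$. Outside the sets $O'$, the field $\hat u$ already takes values in $\R\M_b$, and we leave it unchanged.

\smallskip
\emph{The laminate.} Put $\nu=m-m'$, and choose $t,t'\in V_b$ with $t\cdot m=t'\cdot m'=0$ and $t\cdot\nu=t'\cdot\nu=1$. Then $t\cdot m'=-1$ and $t'\cdot m=1$, so
\begin{equation}\label{eq:T}
T:=\lambda t+(1-\lambda)t'\quad\text{satisfies}\quad\hat u\cdot T=0 .
\end{equation}
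Let $\Sigma_i=\{x\cdot\nu=i\ep\}$. In the slab between $\Sigma_i$ and $\Sigma_{i+1}$, let $R$ be the projection onto $\Sigma_i$ along $t$, and $R'$ the projection onto $\Sigma_{i+1}$ along $t'$. For small $\ep$ and $x\in O'$ in this slab, set
\[
u^\ep(x)=\begin{cases}a(Rx)\,m&:\ x\cdot\nu-i\ep<\ep\lambda(Rx),\\ a(R'x)\,m'&:\ \text{otherwise}.\end{cases}
\]
The two branches have local volume fractions $\lambda+O(\ep)$ and $1-\lambda+O(\ep)$. Hence $u^\ep\to\hat u$ in distributions, and $|u^\ep|=a+O(\ep)$.

\smallskip
\emph{The curl.} We have $\hat u=am-a(1-\lambda)\nu=am'+a\lambda\nu$. It follows that the two branches are the pull-backs
\[
(\nabla R)^T\,\hat u\circ R\qquad\text{and}\qquad(\nabla R')^T\,\hat u\circ R'.
\]
Their curls are therefore bounded by $C|\curl\hat u|+O(\ep)$. They also have the same tangential trace as $\hat u$ on $\Sigma_i$ and $\Sigma_{i+1}$, respectively. Thus, when we integrate by parts in each layer, the boundary terms on the planes $\Sigma_i$ cancel.

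The interface between the branches is parametrised by $s\mapsto s+\ep\lambda(s)t$, with $s\in\Sigma_i$. The projections $R$ and $R'$ send this point to $s$ and $s+\ep T(s)$. In this parametrisation, the tangential jump in a unit direction $e\perp\nu$ is
\begin{align*}
\hat u(s+\ep T)\cdot(e+\ep\partial_eT)-\hat u(s)\cdot e
&=\ep\,(\partial_T\hat u\cdot e+\hat u\cdot\partial_eT)+O(\ep^2)\\
&=\ep\,\curl\hat u\cdot(T\times e)+O(\ep^2),
\end{align*}
where we used $\hat u\cdot\partial_eT=-\partial_e\hat u\cdot T$, which follows from \eqref{eq:T}. Summing over $i$ gives a Riemann sum. The interfaces within $\Omega$ therefore contribute at most $C\int_{O'\cap\Omega}|\curl\hat u|\dd x+o(1)$.

It remains to consider $\partial O'$. For $x$ near this surface and $\ep$ small, $Rx\notin K$, so $a(Rx)=0$ or $\lambda(Rx)\in\{0,1\}$. In each case $u^\ep(x)=\hat u(x)+O(\ep)$. The jump across $\partial O'$ thus contributes $O(\ep)$.
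\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $w$ be one of the fields given by Lemma~\ref{lem:smooth}, and apply Lemma~\ref{lem:corr} to each $w_b$. The sets $\{w_b\ne0\}$ are disjoint, so the resulting slips satisfy (SSC), and they are bounded. Since $|\Curl\beta|(\Omega)\le\G$, we obtain
\[
\Prel(w)\le\tau\int_\Omega\varphi(w)^p\dd x+C\sigma\G(w).
\]
Distributional convergence is metrisable on bounded subsets of $L^p$, so $\Prel$ is sequentially lower semicontinuous. Lemma~\ref{lem:smooth} therefore extends the estimate, with a larger $C$, to all pure slips in $BV\cap L^p$. Lemma~\ref{lem:lam} then gives (ii). If $v$ is bounded, all three approximations are uniformly bounded, and so is the resulting diagonal sequence.

In (iii), necessity follows from (i) after passing to a convergent subsequence of $v^k$. Sufficiency follows by applying (ii) to $v=S(\beta)$, with $S$ as in Lemma~\ref{lem:select}.
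\end{proof}

\section{Existence of minimisers}\label{sec:exist}

\subsection{Weak convergence of minors}
Once $\G$ is controlled, the elastic energy can be treated by the div-curl method of \cite{MM,ADK}. We use the following standard form of the div-curl lemma \cite{Mu}. Suppose that $a^k\weak a$ in $L^p$ and $c^k\weak c$ in $L^s$, with $\frac1p+\frac1s<1$. If the curls of one sequence and the divergences of the other are bounded in total variation, then $a^k\cdot c^k\to a\cdot c$ in distributions.

\begin{lemma}\label{lem:minors}
In the setting of Theorem~\ref{thm:nonlin}, suppose that the $v^k$ satisfy {\rm(GC)}, and that $E_\el(y^k,v^k)+\|v^k\|_{L^p}+\G(v^k)$ is bounded. Then, along a subsequence, $(y^k,v^k)\weak(y,v)$ in $W^{1,r}\times L^p$, the limit satisfies {\rm(GC)}, and $E_\el(y,v)\le\liminf_kE_\el(y^k,v^k)$.
\end{lemma}

\begin{proof}
Write $\beta^k=\beta(v^k)$ and $F^k=\nabla y^k(\Id-\beta^k)$. The $F^k$ are bounded in $L^q$, and \eqref{eq:kin} gives
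\[
\nabla y^k=F^k(\Id+\beta^k),\qquad\cof\nabla y^k=(\cof F^k)(\Id-\beta^k)^T .
\]
These are bounded in $L^r$ and $L^s$, respectively, where $\frac1s=\frac1p+\frac2q$. Poincar\'e's inequality gives a weakly convergent subsequence, and Proposition~\ref{prop:closed} gives (GC). Since $r>2$, we have $\cof\nabla y^k\weak\cof\nabla y$ in $L^s$ \cite{Ba}.

Dropping the index $k$, and denoting rows by a single subscript, we can write the minors of $F$ as
\begin{align*}
F_{ij}&=\partial_jy_i-\sum_b\nabla y_i\cdot\big((v_b)_j\,b\big),\\
(\cof F)_{ij}&=(\cof\nabla y)_{ij}+\sum_bb_j\,(\cof\nabla y)_i\cdot v_b,\\
\det F&=\nabla y_1\cdot(\cof\nabla y)_1 .
\end{align*}
Since $v_b\cdot b=0$, we have $\dv((v_b)_jb)=(\curl v_b\times b)_j$, which is controlled by $\G$. The rows of $\cof\nabla y$ are divergence-free. Each of $\frac1r+\frac1p$, $\frac1s+\frac1p$ and $\frac1r+\frac1s$ is at most $\frac2p+\frac3q<1$, so the div-curl lemma applies to every product above. The minors of $F^k$ therefore converge to those of $\nabla y(\Id-\beta(v))$ in distributions, and hence weakly in $L^{q/3}$. Convexity and lower semicontinuity of $h$ finish the proof.
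\end{proof}

\subsection{Accommodation of the microstructure}

\begin{lemma}\label{lem:acc}
Let $1<q<p\le\infty$ and $F\in L^s(\Omega;\R^{3\times3})$, where $\frac1s=\frac1q-\frac1p$. Suppose that the $\beta^k$ are bounded in $L^p$, converge to $\beta$ in distributions, and have $|\Curl\beta^k|(\Omega)$ bounded. Then there are $z^k\weak0$ in $W_0^{1,q}(\Omega;\R^3)$ such that $\nabla z^k-F(\beta^k-\beta)\to0$ in $L^q$.
\end{lemma}

\begin{proof}
By H\"older's inequality and a diagonal argument, we may assume $F\in C_c^\infty(\Omega)$. Regard $A^k=F(\beta^k-\beta)$ as a field on a large torus, and take its Helmholtz decomposition $A^k=\nabla g^k+B^k$, where $g^k$ has mean zero. The $B^k$ are divergence-free, converge weakly to zero, and have curls bounded in total variation. Hence they tend to zero in $L^1$. They are also bounded in $L^{\tilde p}$ for $q<\tilde p<p$, so they tend to zero in $L^q$. Moreover $g^k\weak0$ in $W^{1,q}$. We take $z^k=\chi g^k$, where $\chi\in C_c^\infty(\Omega)$ equals one on the support of $F$.
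\end{proof}

\subsection{Proof of Theorems~\ref{thm:nonlin} and~\ref{thm:lin}}
Each of $P$, $\Prel$ and $P_{\mathrm{gl}}$ enforces (GC) and controls $\|v\|_{L^p}^p+\G(v)$. For $P$ this is Theorem~\ref{thm:sep}, and for $\Prel$ it is Theorem~\ref{thm:main}(i). The functional $\Prel$ is weakly lower semicontinuous, and so is $P_{\mathrm{gl}}$, by Proposition~\ref{prop:closed}. Parts (i) and (ii) of Theorem~\ref{thm:nonlin} now follow from Lemma~\ref{lem:minors} and the direct method.

For (iii), take the uniformly bounded single slips $v^k$ from the proof of Theorem~\ref{thm:main}(ii). Write $\beta^k=\beta(v^k)$, $\beta=\beta(v)$ and $F=\nabla y(\Id-\beta)\in L^q$. Apply Lemma~\ref{lem:acc} with $\infty$ in place of $p$, and set $y^k=y+z^k$. Then
\[
\nabla y^k(\Id-\beta^k)-F=\big(\nabla z^k-F(\beta^k-\beta)\big)(\Id-\beta^k)\to0\quad\text{in }L^q .
\]
A finite polyconvex $W$ is continuous, so the growth bound gives $E_\el(y^k,v^k)\to E_\el(y,v)$.

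In Theorem~\ref{thm:lin}, the lower bound follows from the convexity of $E_{\mathrm{lin}}$. For the upper bound, let $\Prel(v)<\infty$ and choose $v^k\weak v$ with $P(v^k)\to\Prel(v)$. Lemma~\ref{lem:acc}, with $F=\Id$ and $q=2$, gives $E_{\mathrm{lin}}(u+z^k,v^k)\to E_{\mathrm{lin}}(u,v)$. Korn's inequality and the direct method provide a minimiser, and the two bounds show that the minimum equals $\inf(E_{\mathrm{lin}}+P)$.\qed

\subsection{Two counter-examples}
The first example shows that $\G(v)$ cannot be replaced in Theorem~\ref{thm:main}(ii) by the Nye energy of the limit.

\begin{example}
In an f.c.c.\ crystal, let $\Omega$ be the unit ball and $\beta=e_3\otimes\nabla\max\{x_1,x_2\}$. Then $\beta\in\K$ almost everywhere, and $\Curl\beta=0$. There is exactly one slip $v$ satisfying (GC) with $\beta(v)=\beta$. It uses the Burgers directions $e_3\pm e_2$ where $x_1>x_2$, and $e_3\pm e_1$ where $x_1<x_2$. Each of these four components has a tangential jump across $\{x_1=x_2\}$, so $\G(v)>0$. For $p>1$, Theorem~\ref{thm:sep} shows that every bounded-energy sequence of single slips with $\beta(v^k)\weak\beta$ has
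\[
\liminf_{k\to\infty}|\Curl\beta(v^k)|(\Omega)\ge\G(v)/C>0 .
\]
A kink between two cube planes thus stores dislocations which the macroscopic Nye tensor does not see.
\end{example}

The second example shows that $L^2$ cannot be replaced by $L^s$, $s<2$, in Proposition~\ref{prop:chain}.

\begin{example}\label{ex:L2}
Let $\gamma:S^1\to\R^3$ run at constant speed round a triangle with sides parallel to three coplanar Burgers vectors $b_1,b_2,b_3$. On the unit ball, put $U=\nabla(\gamma(\theta))$, where $\theta$ is the angle about the $x_3$-axis. Then $U$ has rank one, belongs to $L^s$ for every $s<2$, and satisfies $\Curl U=0$. With $f^{b_1}$ as in the proof of Theorem~\ref{thm:sep}, the circulation of $f^{b_1}(U)$ round the axis is, up to sign, the length of the first side. Hence $\curl f^{b_1}(U)\ne0$.
\end{example}

\end{document}
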